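# A short proof of logarithmic stability in the Calderón problem for $C^{1,\varepsilon}$ conductivities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the stability theorem of Caro, García and Reyes for $C^{1,\varepsilon}$ conductivities on Lipschitz domains in dimensions $n\ge3$. It uses only Fourier series and textbook facts about Sobolev spaces. It needs no boundary determination of the gradient, no Whitney extension, no localization estimates in Bourgain spaces and no averaging over directions. The exponent of the logarithm improves by a factor of three.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded nonempty open set with Lipschitz boundary. For a conductivity $\gamma$, the Dirichlet-to-Neumann map $\Lambda_\gamma:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ is defined by
$$\langle\Lambda_\gamma u,v\rangle=\int_\Omega\gamma\,\nabla u\cdot\nabla v ,$$
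where $u,v\in H^1(\Omega)$ and $\operatorname{div}(\gamma\nabla u)=0$. We use the same letter for a function and its trace. This form is bilinear and symmetric.

**Theorem.** *Let $M>1$ and $0<\varepsilon,\delta<1$. Suppose that $\gamma_j\ge 1/M$ and $\|\gamma_j\|_{C^{1,\varepsilon}(\overline\Omega)}\le M$ for $j=1,2$, and that $\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|\le\eta$ with $0<\eta<1$. Then*
$$\|\gamma_1-\gamma_2\|_{C^{0,\delta}(\overline\Omega)}\le C\Big(\log\frac1\eta\Big)^{-\varepsilon^2(1-\delta)/n^2},$$
*where $C$ depends only on $n,\Omega,M,\varepsilon,\delta$.*

### Previous results

Sylvester and Uhlmann [SU] proved uniqueness for smooth conductivities. Alessandrini [A1] proved logarithmic stability, and Mandache [Ma] showed that a logarithmic modulus is unavoidable. Heck [He] proved stability in $C^{1,1/2+\varepsilon}\cap H^{n/2+\varepsilon}$ on smooth domains.

Building on the $C^1$ uniqueness theorem of Haberman and Tataru [HT], Caro, García and Reyes [CGR, Theorem 1.1] proved the theorem above with the exponent $\varepsilon^2(1-\delta)/(3n^2)$. Our statement implies theirs when $\log(1/\eta)\ge1$. In the remaining case theirs follows from the a priori bound.

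Uniqueness is now known for Lipschitz conductivities [CR], for $W^{1,n}$ conductivities [Ha, CJLT], and for some Hölder classes when $n=3$ [Li]. These theorems are qualitative, as is the variant of [HT] in [NS]. The later stability results in [La, T] assume at least $3/2$ derivatives. I know of no earlier proof of the theorem of [CGR] other than the original one.

### What is new

The proof in [CGR] rests on:

- Alessandrini's boundary stability theorem for $\nabla\gamma$ [A2];
- Whitney extensions of $\gamma_1$ and $\gamma_2$ that nearly agree outside $\Omega$;
- the localization, multiplication and averaging estimates of [HT, Lemmas 2.1–2.3 and 3.1];
- a further estimate for multiplication by a cutoff times $e^{ik\cdot x}$ in Bourgain spaces.

We quote none of these. Two changes make that possible.

1. **The integral identity stays in $\Omega$.** We extend only the vector fields $\nabla\log\gamma_j$, independently of each other and by a one-line formula. The extensions need not match, so $\nabla\gamma$ never has to be determined on the boundary. The identity then has a coefficient that jumps across $\partial\Omega$. This is harmless, because that coefficient only has to be bounded and lie in $H^{\varepsilon/2}$.

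2. **We average over one real parameter, with all directions fixed.** This lets us work on a single shifted lattice, where the symbol of the conjugated Laplacian has no zeros. The localization estimates become two pointwise inequalities, and the averaging estimate becomes the uniform boundedness of $\int_1^2|1+\beta s|^{\varepsilon/2-1}ds$.

The other ideas are borrowed, and we prove what we use of them. The exponential solutions come from [SU] and the shifted lattice from Hähner [Hä]. The norm weighted by the symbol, the mollification argument and the idea of averaging come from [HT]. Concentrated boundary data are used in [A2, B]. The frequency splitting and the energy estimate for $\log(\gamma_1/\gamma_2)$ follow [A1, CGR], and the final interpolation is that of [CGR].

### Conventions

Constants $C,c>0$ depend only on $n,\Omega,M,\varepsilon,\delta$. We write $B_R=\{|x|<R\}$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\hat f(\xi)=\int e^{-i\xi\cdot x}f\,dx$. A dilation changes all norms by constant factors, so we assume $\overline\Omega\subset B_1$ and $\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|\le C\eta$.

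We use the following textbook facts about Lipschitz domains [G, N]:

- the interior and exterior cone conditions, and the bound $|\{x:\operatorname{dist}(x,\partial\Omega)\le s\}|\le Cs$ for $s\le1$;
- the trace and extension theorems for $H^1(\Omega)$, where
$$\|f\|_{H^{1/2}(\partial\Omega)}^2=\int_{\partial\Omega}|f|^2+\int_{\partial\Omega}\int_{\partial\Omega}\frac{|f(x)-f(y)|^2}{|x-y|^n};$$
- Friedrichs' inequality $\|f\|_{H^1(\Omega)}\le C\|\nabla f\|_{L^2(\Omega)}+C\|f\|_{L^2(\partial\Omega)}$;
- Morrey's embedding $W^{1,\kappa}(\Omega)\subset C^{0,1-n/\kappa}(\overline\Omega)$ for $n<\kappa\le\infty$.

Throughout,
$$\Lambda_j=\Lambda_{\gamma_j},\qquad a_j=\tfrac12\log\gamma_j,\qquad b=a_1-a_2,\qquad g=e^{a_1+a_2}.$$
The functions $a_j$, $b$ and $g^{\pm1}$ have Lipschitz norms at most $C$, and $\|\nabla a_j\|_{C^{0,\varepsilon}(\overline\Omega)}\le C$.

## 2. What the data control

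**Lemma 1.** *We have $|b|\le C\eta$ on $\partial\Omega$.*

*Proof.* Fix $x_0\in\partial\Omega$ and let $y\to x_0$ from outside $\overline\Omega$. Let $h(x)=c_y|x-y|^{2-n}$, with $c_y>0$ chosen so that $\|\nabla h\|_{L^2(\Omega)}=1$. Since $|h|\le C|\nabla h|$ in $\Omega$, we have $\|h\|_{H^1(\Omega)}\le C$.

The interior cone condition gives $\int_\Omega|x-x_0|^{2-2n}dx=\infty$, so $c_y\to0$ by Fatou's lemma. Hence $\nabla h\to0$ uniformly outside each neighbourhood of $x_0$.

Let $u_j\in h+H^1_0(\Omega)$ solve $\operatorname{div}(\gamma_j\nabla u_j)=0$. Then $\|\nabla u_j\|_{L^2}\le C$. Also $\int_\Omega\nabla u_j\cdot\nabla h=1$, because $h$ is harmonic. By continuity of $\gamma_j$,
$$\big|\langle\Lambda_jh,h\rangle-\gamma_j(x_0)\big|=\Big|\int_\Omega(\gamma_j-\gamma_j(x_0))\nabla u_j\cdot\nabla h\Big|\le C\big\|(\gamma_j-\gamma_j(x_0))\nabla h\big\|_{L^2(\Omega)}\to0 .$$
Since $|\langle(\Lambda_1-\Lambda_2)h,h\rangle|\le C\eta$, we get $|\gamma_1(x_0)-\gamma_2(x_0)|\le C\eta$, and so $|b(x_0)|\le C\eta$. ∎

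For $\varphi\in W^{1,1}(\Omega)$ define
$$Q(\varphi)=\int_\Omega g\,\nabla b\cdot\nabla(\varphi/g)=\int_\Omega\Big(\nabla b\cdot\nabla\varphi+\big(|\nabla a_2|^2-|\nabla a_1|^2\big)\varphi\Big).\tag{1}$$
We also regard $Q$ as a distribution on $\mathbb R^n$. Since $Q(gb)=\int_\Omega g|\nabla b|^2$, our goal is to show that $Q$ is small in $H^{-1}(\mathbb R^n)$.

**Lemma 2.** *If $u_j\in H^1(\Omega)$ solves $\operatorname{div}(\gamma_j\nabla u_j)=0$ for $j=1,2$, then*
$$|Q(gu_1u_2)|\le C\eta^{1/4}\|u_1\|_{H^1(\Omega)}\|u_2\|_{H^1(\Omega)}.$$

*Proof.* Since $\gamma_2e^{b}=g=\gamma_1e^{-b}$,
$$\begin{aligned}
\langle\Lambda_2u_2,e^{b}u_1\rangle&=\int_\Omega g\,(\nabla u_1\cdot\nabla u_2+u_1\nabla b\cdot\nabla u_2),\\
\langle\Lambda_1u_1,e^{-b}u_2\rangle&=\int_\Omega g\,(\nabla u_1\cdot\nabla u_2-u_2\nabla b\cdot\nabla u_1).
\end{aligned}$$
Subtracting, and using the symmetry of $\Lambda_2$, gives
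$$Q(gu_1u_2)=\langle(\Lambda_2-\Lambda_1)u_1,u_2\rangle+\langle\Lambda_2u_2,(e^b-1)u_1\rangle-\langle\Lambda_1u_1,(e^{-b}-1)u_2\rangle .$$
As $\|\Lambda_j\|\le C$, it suffices to show that multiplication by $m=e^{\pm b}-1$ has norm at most $C\eta^{1/4}$ on $H^{1/2}(\partial\Omega)$.

The function $m$ is Lipschitz, and $|m|\le C\eta$ on $\partial\Omega$ by Lemma 1. For $x,y\in\partial\Omega$ we therefore have $|m(x)-m(y)|\le C\min(\eta,|x-y|)$, and hence
$$|(mf)(x)-(mf)(y)|^2\le C\eta^2|f(x)-f(y)|^2+C\eta^{1/2}|x-y|^{3/2}|f(y)|^2 .$$
Divide by $|x-y|^n$ and integrate. Since $\int_{\partial\Omega}|x-y|^{3/2-n}\,dS(x)\le C$, the claim follows. ∎

## 3. The potentials

Extend each component $f$ of $\nabla a_j$ to $\mathbb R^n$ by McShane's formula [Mc],
$$x\mapsto\inf_{y\in\Omega}\big(f(y)+H|x-y|^\varepsilon\big),$$
where $H$ is the Hölder constant of $f$. The extension has the same Hölder constant, because $|x-y|^\varepsilon$ is a metric. After multiplying by a fixed cutoff, we obtain vector fields $A_j$ supported in $B_2$ with
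$$A_j=\nabla a_j\ \text{ in }\Omega,\qquad\|A_j\|_{C^{0,\varepsilon}(\mathbb R^n)}\le C.$$
They need not be gradients outside $\Omega$.

Let $q_j=\operatorname{div}A_j+|A_j|^2$, that is,
$$q_j(\varphi)=\int\big(|A_j|^2\varphi-A_j\cdot\nabla\varphi\big).$$
For $v\in H^1(\Omega)$ and $\psi\in H^1_0(\Omega)$, the product rule gives Liouville's identity
$$\int_\Omega\gamma_j\nabla(e^{-a_j}v)\cdot\nabla(e^{-a_j}\psi)=\int_\Omega\nabla v\cdot\nabla\psi+q_j(v\psi).\tag{2}$$

For $L\in\{q_1,q_2,Q\}$ write $\hat L(\xi)=L(e^{-i\xi\cdot x})$.

**Lemma 3.** *Let $\mu$ be Lebesgue measure, or counting measure on a rotated and translated copy of $\mathbb Z^n$. For $L\in\{q_1,q_2,Q\}$, and with $C$ independent of $\mu$,*
$$\int\langle\xi\rangle^{\varepsilon-2}|\hat L(\xi)|^2\,d\mu(\xi)\le C .$$

*Proof.* In each case $L=f_0+\operatorname{div}f$, where $f_0$ and $f$ are bounded by $C$ and supported in $B_2$. Here $f=A_j$ or $f=\mathbf 1_\Omega(A_2-A_1)$. Since $\mathbf 1_\Omega(x+y)\ne\mathbf 1_\Omega(x)$ only if $\operatorname{dist}(x,\partial\Omega)\le|y|$, we have
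$$\|f(\cdot+y)-f\|_{L^2}^2\le C(|y|^{2\varepsilon}+|y|)\qquad(|y|\le1).$$

For each of our measures, Parseval's identity $\int|\hat F|^2d\mu=(2\pi)^n\|F\|_{L^2}^2$ holds when $F$ is supported in $B_3$. Indeed, $B_3$ lies in every cube of side $2\pi$ centred at the origin. Thus $\int(|\hat f_0|^2+|\hat f|^2)\,d\mu\le C$, and
$$\int|\hat f(\xi)|^2\int_{|y|\le1}\frac{|e^{i\xi\cdot y}-1|^2}{|y|^{n+\varepsilon}}\,dy\,d\mu(\xi)\le C\int_{|y|\le1}\frac{|y|^{2\varepsilon}+|y|}{|y|^{n+\varepsilon}}\,dy\le C .$$
By scaling, the inner integral on the left is at least $c|\xi|^\varepsilon$ when $|\xi|\ge1$. Hence $\int\langle\xi\rangle^\varepsilon|\hat f|^2d\mu\le C$. The lemma follows from $\hat L=\hat f_0+i\xi\cdot\hat f$. ∎

## 4. The low frequencies of $Q$

**Proposition 4.** *There is $\lambda_0=\lambda_0(n,\Omega,M,\varepsilon)\ge1$ such that*
$$|\hat Q(k)|\le C\big(\lambda^{-\varepsilon/2}+\eta^{1/4}e^{8\lambda}\big)$$
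*whenever $\lambda\ge\lambda_0$, $k\in\mathbb R^n$ and $|k|^2\le\lambda$.*

*Proof.* Since $n\ge3$, we can choose orthonormal coordinates in which $k$ is orthogonal to the basis vectors $\mathbf e_1,\mathbf e_2$. For $t\in[\lambda,2\lambda]$ put
$$\tau=\sqrt{t^2+|k|^2/4},\qquad\zeta_j=\pm(\tau\mathbf e_1+it\,\mathbf e_2)-\tfrac i2k,$$
with the upper sign for $j=1$ and the lower sign for $j=2$. Then
$$\zeta_j\cdot\zeta_j=0,\qquad\zeta_1+\zeta_2=-ik,\qquad|\zeta_j|\le3\lambda.$$
The symbol of $-\Delta-2\zeta_j\cdot\nabla$ is
$$p_j(\xi)=|\xi|^2-2i\zeta_j\cdot\xi=\big(|\xi|^2-k\cdot\xi\pm2t\xi_2\big)\mp2i\tau\xi_1 .$$

**Step 1: the spaces.** Let $K=(-\pi,\pi)^n$ and $\Gamma=\mathbb Z^n+\frac12\mathbf e_1$. For $\xi\in\Gamma$,
$$|p_j(\xi)|\ge\lambda,\qquad|\xi|^2\le38\lambda\,|p_j(\xi)|.\tag{3}$$
The first inequality holds because $|\xi_1|\ge\frac12$. The second follows from the first and from
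$$|\xi|^2\le|p_j|+6\lambda|\xi|\le|p_j|+\tfrac12|\xi|^2+18\lambda^2.$$

Every $w\in L^2(K)$ has an orthonormal expansion $w=(2\pi)^{-n/2}\sum_{\xi\in\Gamma}w_\xi e^{i\xi\cdot x}$. Let $X_j$ be the Hilbert space of those $w$ for which
$$\|w\|_{X_j}^2=\sum_{\xi\in\Gamma}|p_j(\xi)|\,|w_\xi|^2<\infty .$$
It contains $C_c^\infty(K)$. By (3), the expansion of any $w\in X_j$ converges in $H^1(K)$, and
$$\|w\|_{L^2}\le\lambda^{-1/2}\|w\|_{X_j},\qquad\|\nabla w\|_{L^2}\le C\lambda^{1/2}\|w\|_{X_j}.\tag{4}$$
Write $[\varphi]=\lambda\|\varphi\|_{L^1(K)}+\|\nabla\varphi\|_{L^1(K)}$. By (4) and the Cauchy–Schwarz inequality,
$$[wz]+[w\bar z]\le C\|w\|_{X_j}\|z\|_{X_l}\qquad(j,l\in\{1,2\}).\tag{5}$$

**Step 2: the choice of $t$.** We claim that for every $\xi\in\Gamma$,
$$\frac1\lambda\int_\lambda^{2\lambda}\frac{dt}{|p_j(\xi)|}\le C\lambda^{-\varepsilon/2}\,(\lambda+|\xi|^2)^{\varepsilon/2-1}.\tag{6}$$
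If $|\xi|^2\le4\lambda$, this follows from $|p_j|\ge\lambda$.

Otherwise $|k|\le|\xi|/2$, so $d=|\xi|^2-k\cdot\xi\ge\frac13(\lambda+|\xi|^2)$. Put $t=\lambda s$ and $\beta=\pm2\lambda\xi_2/d$. Then $\operatorname{Re}p_j=d(1+\beta s)$, and so
$$|p_j|^{-1}\le\lambda^{-\varepsilon/2}|\operatorname{Re}p_j|^{\varepsilon/2-1}=\lambda^{-\varepsilon/2}\,d^{\varepsilon/2-1}\,|1+\beta s|^{\varepsilon/2-1}.$$
The last factor is at most $2$ if $|\beta|\le\frac14$, and at most $4|s+1/\beta|^{\varepsilon/2-1}$ otherwise. In both cases its integral over $1\le s\le2$ is at most $16/\varepsilon$. This proves (6).

Now let
$$N(t)=\sum_{j=1}^2\sum_{\xi\in\Gamma}\frac{|\hat q_j(\xi)|^2+|\hat Q(k-\xi)|^2}{|p_j(\xi)|}.$$
Both $\langle\xi\rangle^2$ and $\langle k-\xi\rangle^2$ are at most $3(\lambda+|\xi|^2)$. So (6) and Lemma 3, applied on $\Gamma$ and on $k-\Gamma$, show that the mean of $N$ over $[\lambda,2\lambda]$ is at most $C\lambda^{-\varepsilon/2}$. Fix $t$ with $N(t)\le C\lambda^{-\varepsilon/2}$. Expanding $w\in X_j$ and using Cauchy–Schwarz, we get
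$$|q_j(\bar w)|+|Q(e^{-ik\cdot x}w)|\le C\lambda^{-\varepsilon/4}\|w\|_{X_j}.\tag{7}$$

**Step 3: the solutions.** Let $A_j^\sharp$ be the mollification of $A_j$ at scale $1/\lambda$. It is supported in $B_3\subset K$ and satisfies
$$|A_j-A_j^\sharp|\le C\lambda^{-\varepsilon},\qquad|\operatorname{div}A_j^\sharp|\le C\lambda^{1-\varepsilon}.$$
For $\varphi\in W^{1,1}(K)$, integration by parts gives
$$|q_j(\varphi)|=\Big|\int_K\Big(\big(|A_j|^2+\operatorname{div}A_j^\sharp\big)\varphi-(A_j-A_j^\sharp)\cdot\nabla\varphi\Big)\Big|\le C\lambda^{-\varepsilon}[\varphi].\tag{8}$$

We look for $r_j\in X_j$ such that
$$\int_K\big(\nabla r_j\cdot\nabla\bar w-2(\zeta_j\cdot\nabla r_j)\bar w\big)+q_j(r_j\bar w)=-q_j(\bar w)\qquad\text{for all }w\in X_j.\tag{9}$$
By Parseval's identity, the integral equals $(Ur_j,w)_{X_j}$, where $U$ is the unitary Fourier multiplier $p_j/|p_j|$. By (5) and (8), the next term equals $(Tr_j,w)_{X_j}$ for an operator $T$ of norm at most $C\lambda^{-\varepsilon}$.

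Choose $\lambda_0$ so that this bound is at most $\frac12$. Then $U+T$ has an inverse of norm at most $2$. By (7), equation (9) has a solution with
$$\|r_j\|_{X_j}\le C\lambda^{-\varepsilon/4}.\tag{10}$$

Taking $w\in C_c^\infty(\Omega)$ in (9) shows that $(-\Delta-2\zeta_j\cdot\nabla+q_j)(1+r_j)=0$ in $\Omega$. Since $\zeta_j\cdot\zeta_j=0$, the function $v_j=e^{\zeta_j\cdot x}(1+r_j)$ solves $(-\Delta+q_j)v_j=0$ there. By (2), $u_j=e^{-a_j}v_j$ solves $\operatorname{div}(\gamma_j\nabla u_j)=0$ in $\Omega$. From (4), (10) and $\Omega\subset B_1$ we obtain
$$\|u_j\|_{H^1(\Omega)}\le C\lambda e^{3\lambda}\le Ce^{4\lambda}.$$

**Step 4: conclusion.** Since $gu_1u_2=e^{-ik\cdot x}(1+r_1)(1+r_2)$,
$$\hat Q(k)=Q(gu_1u_2)-Q(e^{-ik\cdot x}r_1)-Q(e^{-ik\cdot x}r_2)-Q(e^{-ik\cdot x}r_1r_2).$$
The first term is bounded by $C\eta^{1/4}e^{8\lambda}$, by Lemma 2. The next two are bounded by $C\lambda^{-\varepsilon/2}$, by (7) and (10). Finally, the coefficients in (1) are bounded and $|k|\le\lambda$, so (5) and (10) give
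$$|Q(e^{-ik\cdot x}r_1r_2)|\le C[r_1r_2]\le C\lambda^{-\varepsilon/2}.\qquad∎$$

## 5. Proof of the theorem

Let $\lambda=\frac1{40}\log\frac1\eta$. If $\lambda<\lambda_0$, the theorem follows from the a priori bound on the $\gamma_j$. So assume $\lambda\ge\lambda_0$.

Put $R=\lambda^{\varepsilon/n}$, so that $1\le R^2\le\lambda$. Since $\eta^{1/4}e^{8\lambda}=e^{-2\lambda}$, Proposition 4 gives
$$|\hat Q(k)|^2\le C\lambda^{-\varepsilon}=CR^{-n}\qquad(|k|\le R).$$
For $|k|>R$ we use Lemma 3 with Lebesgue measure. Together these give
$$\|Q\|_{H^{-1}(\mathbb R^n)}^2\le CR^{-n}\int_{|k|\le R}\frac{dk}{\langle k\rangle^{2}}+CR^{-\varepsilon}\int_{|k|>R}\langle k\rangle^{\varepsilon-2}|\hat Q(k)|^2dk\le CR^{-2}+CR^{-\varepsilon}\le CR^{-\varepsilon}.$$

Extend $gb$ to a function $\varphi\in H^1(\mathbb R^n)$ with $\|\varphi\|_{H^1}\le C\|b\|_{H^1(\Omega)}$. By (1), $Q(\varphi)=\int_\Omega g|\nabla b|^2$. Friedrichs' inequality and Lemma 1 now give
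$$\|b\|_{H^1(\Omega)}^2\le CQ(\varphi)+C\eta^2\le CR^{-\varepsilon/2}\|b\|_{H^1(\Omega)}+C\eta^2 .$$
As $\eta=e^{-40\lambda}$, it follows that
$$\|b\|_{H^1(\Omega)}^2\le CR^{-\varepsilon}=C\lambda^{-\varepsilon^2/n}.$$

Finally, $\gamma_1-\gamma_2=2g\sinh b$, so
$$|\gamma_1-\gamma_2|+|\nabla(\gamma_1-\gamma_2)|\le C(|b|+|\nabla b|)\le C\quad\text{in }\Omega .$$
Morrey's embedding with $\kappa=n/(1-\delta)>2$ yields
$$\|\gamma_1-\gamma_2\|_{C^{0,\delta}(\overline\Omega)}^{\kappa}\le C\int_\Omega(|b|+|\nabla b|)^{\kappa}\le C\|b\|_{H^1(\Omega)}^2\le C\lambda^{-\varepsilon^2/n}.$$
Taking $\kappa$-th roots proves the theorem. ∎
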